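\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\pw}{\mathcal P(\omega)}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\cont}{\operatorname{cont}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\J}{\mathcal J}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\Sp}{\mathbb S}
\newcommand{\C}{\mathbb C}
\newcommand{\rest}{\restriction}

\title[Analytic quotients and large continuum]
{Homomorphisms into analytic quotients and large continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct models of $\mathrm{MA}(\sigma\text{-linked})$, with $\mathfrak c$ as large as desired, in which every homomorphism from $\pw$ into a quotient $\pw/\J$ by an analytic ideal has a continuous lifting on a nonmeager ideal.
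\end{abstract}

\maketitle

\section{Introduction}

Lifting theorems for quotients of $\pw$ begin with Shelah's model \cite{Shelah} in which every automorphism of $\pw/\fin$ is trivial. Shelah and Stepr\=ans \cite{ShSt} derived this conclusion from PFA, Veli\v ckovi\'c \cite{Vel} derived it from OCA and MA, and Just \cite{Just} adapted Shelah's forcing to other quotients. Farah's OCA lifting theorem \cite{AQ,Luzin,Biba} deals with arbitrary homomorphisms. In its present form \cite[Theorem 1.4]{Biba} it says that OCA and $\mathrm{MA}(\sigma\text{-linked})$ imply the following for each countably $80$-determined ideal $\J$:
\begin{quote}
$(*)_{\J}$\quad every homomorphism $\Phi:\pw\to\pw/\J$ has a continuous lifting on a nonmeager ideal.
\end{quote}
That is, there are a nonmeager ideal $\K$ and a continuous $F:\pw\to\pw$ with $F(x)\in\Phi(x)$ for all $x\in\K$. Ultrafilters show that we cannot ask for $\K=\pw$, and CH refutes $(*)_{\fin}$.

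The ideals covered by this theorem are all $F_{\sigma\delta}$, and Farah \cite{Biba} asks whether forcing axioms give $(*)_{\J}$ for other ideals (see also \cite[\S7.2]{Corona}). As far as we know, it has been open whether $(*)_{\J}$ can hold for all Borel $\J$ in any model at all. The closest result is due to Farah and Shelah \cite{FaSh} (see also Ghasemi \cite{Gha}). From a measurable cardinal they obtain a model of $\mathfrak c=\aleph_2$ and $\mathfrak d=\aleph_1$ in which isomorphisms between Borel quotients have continuous liftings. For homomorphisms their conclusion is local: there is a continuous lifting on $\mathcal P(a)$, depending on $a$, for nonmeager many $a$.

Here we show that it is consistent, relative to ZFC alone, that $(*)_{\J}$ holds for every analytic ideal $\J$ (Theorem \ref{main}). The models satisfy $\mathrm{MA}(\sigma\text{-linked})$, and $\mathfrak c$ can be $\aleph_2$ or arbitrarily large. We do not obtain full MA, and we do not decide whether PFA implies the same statement.

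The construction is based on Dow's proof \cite{Dow} that all automorphisms of $\pw/\fin$ can be trivial with $\mathfrak c>\aleph_2$. His idea is to build a gap along an $\omega_1$-chain of intermediate models of a finite support iteration, sealing all the dense sets of each model, and to split it by a ccc poset at a stage chosen by $\diamondsuit$. Lemma \ref{sealing} is a version of his sealing, and Lemma \ref{few} takes over the role of his argument for avoiding all names from a small model. Dow then freezes the image of the gap, using a theorem of Kunen about $\pw/\fin$. We have no such theorem for a general analytic quotient. Instead we prove that the tails of the iteration are close to being $\sigma$-linked (Lemma \ref{tails}), and that enough of what such a tail adds can be reproduced with one Cohen real (Lemma \ref{types}).

We identify sets with characteristic functions, and write $x+y$ and $xy$ for symmetric difference and intersection. Ideals contain $\fin$, and $x=_{\J}y$ means $x+y\in\J$. A homomorphism preserves sums and products but need not preserve the unit. A map that preserves sums is called additive. We let $\cont(\Phi)$ be the ideal of all $a$ such that $x\mapsto\Phi(xa)$ has a continuous lifting. A \emph{countable extension} is a generic extension by a countable poset. We use freely that a countable extension is contained in an extension by one Cohen real, that it is a countable extension of each intermediate model, and that the composition of two countable extensions is again one. Names for reals are nice names.

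\section{Tools for finding continuous liftings}

Fix an analytic ideal $\J$. If $A$ is an analytic subset of a product, then the set of $x$ whose section $A_x$ is comeager in a given open set is analytic \cite[29.22]{Kechris}. Statements of this form are absolute between the models we consider. A Cohen condition forces the generic real into an analytic set exactly when that set is comeager in the corresponding neighborhood.

By the theorem of Jalali-Naini and Talagrand (see \cite[3.10.1]{AQ}), an ideal is meager if and only if there is a partition of $\omega$ into finite intervals such that no member of the ideal includes infinitely many of them. A nonmeager analytic subgroup of $\pw$ is open, and so it is all of $\pw$ if it contains $\fin$. In particular, proper analytic ideals are meager.

\begin{definition}
A set $c\subset\omega$ is \emph{large over} a model $N$ if it includes infinitely many intervals from each interval partition in $N$.
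\end{definition}

\begin{proposition}\label{large}
A set that is large over $N$ belongs to no proper analytic ideal coded in $N$. If $N\subset N'$, $c\in N'$ is large over $N$, and $a$ is large over $N'$, then $ca$ is large over $N$.
\end{proposition}

\begin{proof}
The statement that a given partition witnesses the meagerness of an analytic ideal is $\mathbf\Pi^1_1$, which gives the first assertion. For the second, take a partition in $N$ and coarsen it in $N'$ so that each new interval includes an old interval that is a subset of $c$.
\end{proof}

The graph of a map $\Psi:\pw\to\pw/\J$ is the set $\{(x,y):y\in\Psi(x)\}$. The next fact is standard (compare \cite[1.3.2]{AQ}).

\begin{proposition}\label{graph}
An additive map with an analytic graph has a continuous lifting.
\end{proposition}

\begin{proof}
The Jankov--von Neumann theorem gives a Baire measurable lifting $g$, and $g$ is continuous on a comeager set. This set contains every $x$ that agrees with some fixed $w$ on infinitely many intervals of some fixed partition. Let $a$ and $b$ be the unions of the even and of the odd intervals. Then $x\mapsto g(xa+wb)+g(xb+wa)+g(w)$ is a continuous lifting.
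\end{proof}

We will need an analytic set of codes for such maps. Let $\A$ be the set of continuous $g:\pw\to\pw$ such that $g(x+y)=_{\J}g(x)+g(y)$ for comeager many pairs $(x,y)$. For $g\in\A$ and any $x$, comeager many pairs $(x',x'')$ satisfy
\[
g(x'+x)+g(x''+x)=_{\J}g(x'+x'')=_{\J}g(x')+g(x'').
\]
By the Kuratowski--Ulam theorem, the class of $g(x'+x)+g(x')$ is the same for comeager many $x'$. We call this class $\hat g(x)$. The map $\hat g$ is additive, and the relation $y\in\hat g(x)$ is analytic in $(g,x,y)$. If $g$ is a continuous lifting of an additive map, then $g\in\A$ and $\hat g$ is that map.

\begin{definition}
For $g,h\in\A$ and $e\subset\omega$, write $g\sim_e h$ if $\hat g$ and $\hat h$ agree on $\mathcal P(e\setminus n)$ for some $n$.
\end{definition}

By additivity it is enough that they agree on a comeager subset of $\mathcal P(e\setminus n)$. Thus the relation is analytic in $(g,h,e)$. It is an equivalence relation for fixed $e$, and it defines an ideal for fixed $g$ and $h$.

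The first half of the next proof is the usual solution of Pexider's functional equation, carried out modulo meager sets.

\begin{lemma}\label{few}
Assume $\operatorname{add}(\mathcal M)=\mathfrak c$. Let $\Phi:\pw\to\pw/\J$ be a homomorphism, and let $\mathcal G$ be a family of fewer than $\mathfrak c$ Borel functions. Suppose that for comeager many $x$ there is $g\in\mathcal G$ with $g(x)\in\Phi(x)$. Then every sequence $\langle c_n:n\in\omega\rangle$ of pairwise disjoint sets has a term in $\cont(\Phi)$.
\end{lemma}

\begin{proof}
We regard members of $\mathcal G$ as maps into $\pw/\J$. Take $M\prec H(\theta)$ of size less than $\mathfrak c$ containing $\Phi$, $\J$, the given comeager set, and all members of $\mathcal G$. Call a point \emph{generic} if it lies in no meager set belonging to $M$. The generic points form a comeager set. An analytic set in $M$ that contains a generic point is comeager in a neighborhood of that point. If $(x,y)$ is generic, then so are $x$, $y$, $x+y$ and $xy$. Put $U_m=\mathcal P(\omega\setminus m)$.

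Fix $x$ such that $Z=\{y:(x,y)\text{ is generic}\}$ is comeager, and fix $g_0\in\mathcal G$ with $g_0(x)=\Phi(x)$. For $y\in Z$, take $g_1,g_2\in\mathcal G$ agreeing with $\Phi$ at $y$ and at $x+y$ respectively. There is $m=m(y)$ such that $g_0(x')+g_1(y')=g_2(x'+y')$ for comeager many $(x',y')$ in $(x+U_m)\times(y+U_m)$. Given $h\in U_m$, apply this at $(x'+h,y')$ and at $(x',y'+h)$. We get
\begin{equation}\label{pex}
g_0(x'+h)+g_0(x')=g_1(y'+h)+g_1(y')
\end{equation}
for comeager many such pairs, so each side is constant on a comeager set. Let $n$ be the least value of $m(y)$. For $h\in U_n$ let $\Psi(h)$ be the value taken by the left side at comeager many $x'\in x+U_n$, and in general put $\Psi(h)=\Psi(h\setminus n)$. Then $\Psi$ is additive, has an analytic graph, and belongs to $M$.

Let $\Delta=\Phi+\Psi$. For $y\in Z$ and $g_1,m$ as above, \eqref{pex} and the Kuratowski--Ulam theorem show that $g_1+\Psi$ is constant on a comeager subset of $y+U_m$. This constant is in $M$, and it equals $\Delta(y)$ because $y$ is generic. Since $Z+Z=\pw$, the range of $\Delta$ is a subset of $M$.

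Next take a generic pair $(x,y)$ and let $w_1,w_2,w_3\in M$ be the values of $\Delta$ at $x$, $y$, $xy$. The equation
\[
\Psi(x'y')+w_3=(\Psi(x')+w_1)(\Psi(y')+w_2)
\]
holds at $(x,y)$, and hence on a comeager subset of $(x+U_k)\times(y+U_k)$ for some $k$. For $h,h'\in U_k$, add its instances at four points $(x'+ih,y'+jh')$, $i,j<2$. The result is $\Psi(hh')=\Psi(h)\Psi(h')$. After replacing $\Psi(h)$ by $\Psi(h\setminus k)$, we have that $\Psi$ is a homomorphism and that $\Delta=\Phi+\Psi$ still takes fewer than $\mathfrak c$ values.

Suppose that no $c_n$ is in $\cont(\Phi)$. By Proposition \ref{graph} there are $x_n\subset c_n$ with $\Delta(x_n)\ne0$. Choose homomorphisms $\chi_n:\pw/\J\to2$ with $\chi_n(\Delta(x_n))=1$. Let $\varphi_n$ be whichever of $\chi_n\circ\Phi$ and $\chi_n\circ\Psi$ is $1$ at $x_n$, and let $\psi_n$ be the other. Then $\psi_n(x_m)=1$ for at most one $m$, and that $m$ is not $n$. Passing to a subsequence, we may assume that $\psi_n(x_m)=0$ for all $m$ and $n$.

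Let $A$ range over an almost disjoint family of size $\mathfrak c$, and put $x_A=\bigcup_{n\in A}x_n$. Each $\psi_n$ is $1$ on at most one $x_A$, while $\varphi_n(x_A)=1$ exactly when $n\in A$. So all but countably many $A$ satisfy $A=\{n:\chi_n(\Delta(x_A))=1\}$. Thus $\Delta$ takes $\mathfrak c$ values, a contradiction.
\end{proof}

\section{Cohen reals and $\sigma$-linked extensions}

\begin{definition}
A poset is \emph{locally $\sigma$-linked} if each of its subsets of size at most $\aleph_1$ is a countable union of linked sets.
\end{definition}

This class is also used for a preservation argument in \cite{Gol}. The property implies the ccc and is invariant under forcing equivalence. A poset retains it in every ccc extension, since a new set of size $\aleph_1$ is covered by an old one.

\begin{lemma}\label{iterate}
A finite support iteration of locally $\sigma$-linked posets is locally $\sigma$-linked.
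\end{lemma}

\begin{proof}
Let $A$ be a set of at most $\aleph_1$ conditions. For all $p\in A$ simultaneously we define $p=p^0\ge p^1\ge\cdots$. In round $k$, choose for each coordinate $\xi$ a name $\dot\ell^k_\xi$ for a map from $\{p^k(\xi):p\in A\}$ to $\omega$ with linked fibers. Let $\xi_k(p)$ be the largest element of the support of $p^k$ that is below all $\xi_j(p)$, $j<k$. Obtain $p^{k+1}$ by strengthening $p^k$ below $\xi=\xi_k(p)$ so as to decide $\dot\ell^k_\xi(p^k(\xi))$, say as $m$, and put $c_p(\xi)=(k,m)$. If there is no such $\xi$, the condition is left alone from then on.

Each $p$ is changed only finitely often. We end with $p^*\le p$ and a function $c_p$ from the support of $p^*$ to $\omega^2$. If $c_p\cup c_q$ is a function, then a common extension of $p^*$ and $q^*$ can be built by recursion on the coordinates. At most $\aleph_1$ coordinates are involved and $(\omega^2)^{\omega_1}$ is separable. So there are countably many functions such that every $c_p$ is contained in one of them.
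\end{proof}

We will use Lemma \ref{iterate} also in its equivalent form for chains of complete suborders, with unions at limits, whose successive quotients are forced to be locally $\sigma$-linked.

It is well known that a $\sigma$-linked poset cannot split an $(\omega_1,\omega_1)$-gap of $\pw/\fin$ that was not already split. Lemma \ref{types} is our substitute for this fact.

\begin{definition}
A \emph{typing} of a sequence $\langle z_\alpha:\alpha<\omega_1\rangle$ in $2^\omega$ is a sequence of sets $t_\alpha\subset\omega\times2^{<\omega}$ such that the second coordinates of the elements of $t_\alpha$ are exactly the finite initial segments of $z_\alpha$. A map $\pi$ from a countable poset $\C$ to the finite subsets of $\omega\times2^{<\omega}$ is \emph{faithful} to the typing if
\begin{enumerate}
\item $q\le p$ implies $\pi(q)\supset\pi(p)$, and
\item for each $p$ there is an $\alpha$ such that $\pi(p)\subset t_\alpha$ and every element of $t_\alpha$ belongs to $\pi(q)$ for some $q\le p$.
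\end{enumerate}
In this case, if $H\subset\C$ is generic, the second coordinates of the elements of $\bigcup_{p\in H}\pi(p)$ are the initial segments of a real, denoted $z_\pi$.
\end{definition}

\begin{lemma}\label{types}
Let $R\subset2^\omega\times2^\omega$ be analytic. Suppose that some condition in a locally $\sigma$-linked poset forces that there is a $Y$ with $R(Y,z_\alpha)$ for all $\alpha<\omega_1$. Then $\langle z_\alpha:\alpha<\omega_1\rangle$ has a typing such that, for every faithful map $\pi$ on a countable poset $\C$,
\[
\Vdash_{\C}\ (\forall\beta<\omega_1)(\exists Y)\ \bigl(R(Y,z_\pi)\text{ and }R(Y,z_\beta)\bigr).
\]
\end{lemma}

\begin{proof}
Let $R$ be the projection of a tree $T$ on $2\times2\times\omega$. Choose $q_0$ and names $\dot Y,\dot w_\alpha$ so that $q_0$ forces $(\dot Y,z_\alpha,\dot w_\alpha)\in[T]$ for all $\alpha$. There is a set $A\ni q_0$ of at most $\aleph_1$ conditions below $q_0$ with this closure property: for all $\alpha,\beta,n$, any two compatible members of $A$ have a common extension in $A$ deciding $\dot Y\rest n$, $\dot w_\alpha\rest n$ and $\dot w_\beta\rest n$. Write $A=\bigcup_kA_k$ with each $A_k$ linked and $A_0=\{q_0\}$.

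Coding triples by integers, let $t_\alpha$ consist of all $((k,s,w),z_\alpha\rest n)$ such that some member of $A_k$ forces $\dot Y\rest n=s$ and $\dot w_\alpha\rest n=w$. This is a typing. We call $(s,z_\alpha\rest n,w)$ the \emph{node} of such an element; it belongs to $T$. Two elements \emph{match} if they have the same $k$ and the same $s$.

Suppose that $j\in t_\alpha$ and $j'\in t_\beta$ match. The conditions witnessing their membership are compatible, so they have a common extension in some $A_{k'}$ that decides one more digit of $\dot Y$, $\dot w_\alpha$ and $\dot w_\beta$. Hence there are matching $j_+\in t_\alpha$ and $j'_+\in t_\beta$ whose nodes properly extend those of $j$ and $j'$.

Now let $\pi$ be faithful, let $H\subset\C$ be generic, and put $t=\bigcup_{p\in H}\pi(p)$. The conclusion of the last paragraph holds with $t$ in place of $t_\alpha$. Indeed, if $j\in\pi(p)$ matches $j'\in t_\beta$, we take $\alpha$ as in (2), find $j_+\in t_\alpha$ and $j'_+\in t_\beta$, and extend $p$ to a $q$ with $j_+\in\pi(q)$. Such $q$ are therefore dense below any condition that puts $j$ into $t$.

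The element $((0,\emptyset,\emptyset),\emptyset)$ is in every $t_\alpha$, and so it is in $t$. Given $\beta$, start from this element and extend $\omega$ times. We obtain branches $(Y,z_\pi,w)$ and $(Y,z_\beta,w')$ of $T$ with the same $Y$.
\end{proof}

In applications, pairs of reals are identified with reals by interleaving, and continuous functions are coded by reals in a Borel way. A sequence $\langle a_\iota:\iota<\omega_1\rangle$ is \emph{Luzin} if each meager set contains $a_\iota$ for only countably many $\iota$. A Luzin sequence remains Luzin in countable extensions. The comparison of two mutually generic copies in the next proof is familiar from the theory of pinned names (see \cite{LZ}).

\begin{lemma}\label{descent}
In a model $N$ containing a code for $\J$, let $\langle a_\iota:\iota<\omega_1\rangle$ be Luzin and let $\langle h_\iota:\iota<\omega_1\rangle$ be a sequence in $\A$. Let $N'$ be a countable extension of $N$ and let $c\in N'$ be large over $N$. Suppose that some locally $\sigma$-linked extension of $N'$ contains an $h\in\A$ with $h\sim_{ca_\iota}h_\iota$ for all $\iota$. Then there is $g_0\in\A\cap N$ with $g_0\sim_{a_\iota}h_\iota$ for all $\iota$.
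\end{lemma}

\begin{proof}
Apply Lemma \ref{types} in $N'$ to the points $(a_\iota,h_\iota)$, where $R(h,(a,g))$ means that $g,h\in\A$ and $h\sim_{ca}g$. Let $\C$ consist of the finite sets that are contained in $t_\iota$ for uncountably many $\iota$, ordered by reverse inclusion. For all but countably many $\iota$, every finite subset of $t_\iota$ is in $\C$. Hence the identity map on $\C$ is faithful.

Let $(a,g)$ be the point added by $\C$. Given a condition and an interval partition in $N'$, the index $\iota$ that witnesses faithfulness can be chosen so that $a_\iota$ includes infinitely many of the intervals. By density, $a$ is large over $N'$, and so $e=ca$ is large over $N$. By Lemma \ref{types} and transitivity,
\begin{equation}\label{agree}
g\in\A\quad\text{and}\quad g\sim_{ea_\iota}h_\iota\ \text{ for all }\iota<\omega_1.
\end{equation}

The pair $(e,g)$ lies in a countable extension of $N$. We may write it as $(\mathbf e(z),\mathbf g(z))$, where $z$ is Cohen over $N$ and $\mathbf e,\mathbf g$ are Borel functions coded in $N$. Let $p\subset z$ force \eqref{agree}. Suppose that $z'\supset p$ is Cohen over $N[z]$. In $N[z,z']$ the analytic ideal $\{b:g\sim_{e\,\mathbf e(z')\,b}\mathbf g(z')\}$ contains every $a_\iota$. It is thus nonmeager and contains $\omega$. This shows that $e$ belongs to
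\[
\mathcal I=\{b:(\exists g'\in\A)\ \ g'\sim_{b\,\mathbf e(z')}\mathbf g(z')\text{ for comeager many }z'\supset p\}.
\]
The set $\mathcal I$ is analytic and coded in $N$. It is an ideal: if $g_1,g_2$ are witnesses for $b_1,b_2$, then a continuous lifting of $x\mapsto\hat g_1(xb_1)+\hat g_2(x\setminus b_1)$ is a witness for $b_1\cup b_2$. By Proposition \ref{large}, $\omega\in\mathcal I$.

By absoluteness there is a witness $g_0\in N$ for $\omega\in\mathcal I$. Since $z$ is Cohen over $N$, we have $g_0\sim_eg$. For each $\iota$, the analytic ideal $\{b:g_0\sim_{ba_\iota}h_\iota\}$ is coded in $N$ and contains $e$, by \eqref{agree}. So it too contains $\omega$.
\end{proof}

\section{Splitting gaps along the iteration}

We present a gap as a sequence $\vec p=\langle p_\beta:\beta<\alpha\rangle$ of partial functions from $\omega$ to $2$ that is \emph{coherent}: any two of them disagree at only finitely many points of their common domain. A real \emph{splits} $\vec p$ if it disagrees with each $p_\beta$ at only finitely many points.

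\begin{definition}
The poset $\Sp(\vec p)$ consists of the pairs $(s,L)\in2^{<\omega}\times[\alpha]^{<\aleph_0}$ such that no two of the functions $p_\beta$, $\beta\in L$, disagree at a point $k\ge|s|$. We put $(t,K)\le(s,L)$ if $t\supset s$, $K\supset L$, and $t$ agrees with $p_\beta$ on $[|s|,|t|)\cap\operatorname{dom}(p_\beta)$ for each $\beta\in L$.
\end{definition}

When the sequence is understood, we write $\Sp_\alpha$ for the poset given by its first $\alpha$ terms. The union $X$ of the first coordinates in a generic filter splits the sequence. The filter can be recovered as the set of $(s,L)$ such that $s\subset X$ and $X$ agrees from $|s|$ on with each $p_\beta$, $\beta\in L$. For $\alpha<\beta$, the inclusion of $\Sp_\alpha$ in $\Sp_\beta$ preserves order and incompatibility.

\begin{lemma}\label{sealing}
Let $\langle p_\beta:\beta<\alpha\rangle$ be a coherent sequence in a model $W$. Suppose that either
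\begin{enumerate}
\item $p_\alpha$ is a restriction of a real $v$ that is $\Sp_\alpha$-generic over $W$, or
\item $p_\alpha=u\rest(\omega\setminus d^{-1}(i))$, where $u\in W$ splits the sequence, $d\in3^\omega$ is Cohen over $W$, and $i<3$.
\end{enumerate}
Then each predense subset of $\Sp_\alpha$ that lies in $W$ is predense in $\Sp_{\alpha+1}$.
\end{lemma}

\begin{proof}
It is enough to consider a dense open $D\in W$ and a condition $(s,L\cup\{\alpha\})\in\Sp_{\alpha+1}$ with $L\subset\alpha$. For $n\ge|s|$, call $(t,K)\in\Sp_\alpha$ \emph{$n$-good} if $|t|\ge n$, $(t,K)\le(t\rest n,L)$, and $(t',K)\in D$ whenever $t'$ is obtained from $t$ by changes below $n$. By going through the $2^n$ possible changes in turn, we can extend any $(t_0,K_0)$ with $|t_0|=n$ and $K_0\supset L$ to an $n$-good condition. Extensions of $n$-good conditions are $n$-good.

We claim that there are $n$ and an $n$-good $(t,K)$ such that $p_\alpha$ agrees with $t$ on $[n,|t|)$ and agrees with each $p_\beta$, $\beta\in K$, from $|t|$ on. In case (1), any good condition in the filter of $v$ will do. In case (2), given $\sigma\in3^n$ with $n\ge|s|$, take an $n$-good $(t,K)$ with $t$ so long that $u$ agrees with each $p_\beta$, $\beta\in K$, from $|t|$ on. Then extend $\sigma$ by the constant value $i$ on $[n,|t|)$. By genericity $d$ contains one of these extensions, and the claim follows.

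Choose $s'\in2^n$ with $(s',L\cup\{\alpha\})\le(s,L\cup\{\alpha\})$, and let $t'=s'\cup t\rest[n,|t|)$. Then $(t',K\cup\{\alpha\})$ is a condition below both $(s,L\cup\{\alpha\})$ and $(t',K)\in D$.
\end{proof}

In the next definition, $\langle P_\xi,\dot Q_\xi\rangle$ is a finite support iteration and $G_\xi$ denotes the generic filter on $P_\xi$.

\begin{definition}
A \emph{scheme} of length $\delta\le\omega_1$ is a ground model sequence $\langle(\xi_\alpha,\eta_\alpha,\zeta_\alpha,\dot u_\alpha):\alpha<\delta\rangle$ satisfying the clauses below, which also define a name for a coherent sequence $\langle p_\alpha:\alpha<\delta\rangle$. We put $\mu_\alpha=\sup_{\beta<\alpha}(\zeta_\beta+1)$ for $\alpha\le\delta$.
\begin{enumerate}
\item $\xi_\alpha<\eta_\alpha<\zeta_\alpha$ are successor ordinals above $\mu_\alpha$.
\item The iterands at $\xi_\alpha$ and $\eta_\alpha$ are the Cohen poset $3^{<\omega}$. We let $d_\alpha$ be the real added at $\xi_\alpha$, and put $C^i_\alpha=d_\alpha^{-1}(i)$. We let $\varepsilon_\alpha<3$ be the first digit of the real added at $\eta_\alpha$.
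\item The iterand at $\zeta_\alpha$ is $\Sp_\alpha$, and $v_\alpha$ is the real that it adds.
\item $\dot u_\alpha$ is a $P_{\xi_\alpha}$-name for a real splitting $\langle p_\beta:\beta<\alpha\rangle$.
\item $p_\alpha$ is the restriction to $\omega\setminus C_\alpha^{\varepsilon_\alpha}$ of $v_\alpha$ if $\alpha$ is even, and of $u_\alpha$ if $\alpha$ is odd.
\end{enumerate}
\end{definition}

Note that $\Sp_\alpha\in V[G_{\mu_\alpha}]$. In a two-step iteration $P_\rho*\dot\Sp_\alpha$ we use only the conditions $(r,(s,L))$ in which $s$ and $L$ are given explicitly.

\begin{lemma}\label{complete}
For any scheme, the posets $P_{\mu_\alpha}*\dot\Sp_\alpha$, $\alpha\le\delta$, form a chain of complete suborders with unions at limits. For $\alpha<\beta\le\delta$, the poset $P_{\xi_\alpha}*\dot\Sp_\alpha$ is a complete suborder of $P_{\mu_\beta}*\dot\Sp_\beta$, and so is $P_{\eta_\alpha}*\dot\Sp_\alpha$ if $\alpha$ is even.
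\end{lemma}

\begin{proof}
Let $D$ be a predense subset of $\Sp_\alpha$ lying in $V[G_{\xi_\alpha}]$, or in $V[G_{\eta_\alpha}]$ if $\alpha$ is even. By induction on $\beta>\alpha$, the set $D$ is predense in $\Sp_\beta$. Successor steps are given by Lemma \ref{sealing}, and at limits $\Sp_\beta$ is the union of the earlier posets. So generic filters on the larger posets restrict to generic filters on the smaller ones. The assertion about unions holds because supports are finite.
\end{proof}

From now on $\kappa>\omega_1$ is regular, $\mu^{\aleph_0}<\kappa$ for all $\mu<\kappa$, and $\diamondsuit(S^\kappa_1)$ holds, where $S^\kappa_1=\{\lambda<\kappa:\operatorname{cf}(\lambda)=\omega_1\}$. Then $|H(\kappa)|=\kappa$. Write $H(\kappa)$ as the union of a continuous increasing chain of sets $H_\lambda$ of size less than $\kappa$. Fix $\langle D_\lambda:\lambda\in S^\kappa_1\rangle$ such that every $\Sigma\subset H(\kappa)$ satisfies $\Sigma\cap H_\lambda=D_\lambda$ for stationarily many $\lambda$.

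A scheme $\mathbf s$ \emph{obeys} a function $\Sigma$ if, for every $\alpha$, its $\alpha$th term is $\Sigma(\mathbf s\rest\alpha,\gamma)$ for some ordinal $\gamma$.

\begin{definition}\label{iteration}
The finite support iteration $\langle P_\xi,\dot Q_\xi:\xi<\kappa\rangle$, with limit $P_\kappa$, is defined as follows.
\begin{enumerate}
\item At successor stages we use names for $\sigma$-linked posets. By bookkeeping, every $P_\mu$-name in $H(\kappa)$ for such a poset, $\mu<\kappa$, is used at cofinally many successor stages.
\item Call $\lambda\in S^\kappa_1$ \emph{special} if $D_\lambda$ is a function obeyed by a scheme of length $\omega_1$ with $\mu_{\omega_1}=\lambda$. In that case we fix one such scheme and let $\dot Q_\lambda=\dot\Sp_{\omega_1}$.
\item At all other stages the iterand is trivial.
\end{enumerate}
\end{definition}

Since $D_\lambda=\emptyset$ stationarily often, stationarily many members of $S^\kappa_1$ are not special. For $E\subset\kappa$, let $G\rest E$ be the sequence of filters added at the coordinates in $E$.

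\begin{lemma}\label{tails}
Let $\mu\le\nu\le\kappa$, with $\mu$ not special. Then the following are forced.
\begin{enumerate}
\item $P_\nu/G_\mu$ is locally $\sigma$-linked.
\item Let $E\in V$ be a countable set of successor ordinals in $[\mu,\nu)$ such that each $\dot Q_\rho$, $\rho\in E$, is a $P_\mu$-name for a countable poset. Then $V[G_\mu][G\rest E]$ is a countable extension of $V[G_\mu]$, and $V[G_\nu]$ is a locally $\sigma$-linked extension of $V[G_\mu][G\rest E]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $\nu$, and first show that (2) follows from (1) for ordinals up to $\nu$. Work in $V[G_\mu]$, using conditions whose values on $E$ are given explicitly. Let $\Pi_\xi$ be the finite support product of the $Q_\rho$, $\rho\in E\setminus\xi$. Let $\xi$ run through the closure of $\{\mu,\nu\}\cup E\cup\{\rho+1:\rho\in E\}$. The posets $(P_\xi/G_\mu)\times\Pi_\xi$ form a chain of complete suborders, with unions at limits, from the countable poset $\Pi_\mu$ to $P_\nu/G_\mu$. A step from $\rho\in E$ to $\rho+1$ is trivial. Every other step has a quotient $P_{\xi'}/G_\xi$ with $\xi$ not special. So Lemma \ref{iterate} applies.

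We turn to (1). If $\nu=\rho+1$ with $\rho$ not special, use Lemma \ref{iterate}. If $\operatorname{cf}(\nu)>\omega_1$, any $\aleph_1$ conditions lie in an earlier stage. If $\operatorname{cf}(\nu)$ is $\omega$ or $\omega_1$, apply Lemma \ref{iterate} along a continuous cofinal sequence that begins at $\mu$ and otherwise consists of successors and ordinals of cofinality $\omega$.

It remains to treat $\nu=\lambda+1$ with $\lambda>\mu$ special. Take the scheme fixed at $\lambda$. If $\mu\le\mu_\alpha<\lambda$, then $P_{\mu_\alpha}*\dot\Sp_\alpha$ is locally $\sigma$-linked over $V[G_\mu]$, by induction. By Lemmas \ref{iterate} and \ref{complete}, it is enough to check the quotient of $P_{\mu_{\alpha+1}}*\dot\Sp_{\alpha+1}$ by $P_{\mu_\alpha}*\dot\Sp_\alpha$. Let $X$ be the splitting real and let $W=V[G_{\xi_\alpha}][G\rest\{\xi_\alpha,\eta_\alpha,\zeta_\alpha\}]$. The quotient factors according to the chain
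\[
V[G_{\mu_\alpha}][X]\subset V[G_{\xi_\alpha}][X]\subset W[X]\subset V[G_{\mu_{\alpha+1}}][X].
\]
The real $X$ is $\Sp_\alpha$-generic over $V[G_{\xi_\alpha}]$. By the product lemma, the first step is forcing with $P_{\xi_\alpha}/G_{\mu_\alpha}$. Next, $\Sp_{\alpha+1}\in W$ and $X$ is $\Sp_{\alpha+1}$-generic over $V[G_{\mu_{\alpha+1}}]$. Hence $W[X]$ is a countable extension of $V[G_{\xi_\alpha}]$, and so the second step is a countable extension. By the product lemma again, the third step uses the poset that leads from $W$ to $V[G_{\mu_{\alpha+1}}]$, to which (2) applies. All three steps are therefore locally $\sigma$-linked.
\end{proof}

In particular $P_\kappa$ is ccc. Fix a $P_\kappa$-generic $G$. By the usual arguments, $V[G]$ satisfies $\mathfrak c=\kappa$ and $\mathrm{MA}(\sigma\text{-linked})$, and hence $\operatorname{add}(\mathcal M)=\mathfrak c$. Each $V[G_\mu]$, $\mu<\kappa$, has fewer than $\kappa$ reals.

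\section{Adding Cohen reals to find large sets in $\cont(\Phi)$}

In $V[G]$, let $\J$ be an analytic ideal and let $\Phi:\pw\to\pw/\J$ be a homomorphism. This section is devoted to the following lemma, which supplies the hypotheses of Lemma \ref{descent}.

\begin{lemma}\label{mainlemma}
Let $\mu<\kappa$ be not special. There are a countable extension $N'$ of $V[G_\mu]$ and a set $c\in N'\cap\cont(\Phi)$ such that $c$ is large over $V[G_\mu]$ and $V[G]$ is a locally $\sigma$-linked extension of $N'$.
\end{lemma}

Let $F$ be a lifting of $\Phi$. Choose names so that it is forced by $1$ that $\dot\J$ is an analytic ideal and that $\dot F$ lifts a homomorphism $\dot\Phi$ into its quotient.

For a countable scheme $\mathbf s$ of length $\alpha$ and $\gamma<\kappa$, we choose a next term $\Sigma(\mathbf s,\gamma)=(\xi_\alpha,\eta_\alpha,\zeta_\alpha,\dot u_\alpha)$. First let $\dot u_\alpha$ name a real splitting $\langle p_\beta:\beta<\alpha\rangle$ such that $P_\kappa$ forces:
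\begin{quote}
$(\dagger)$\quad if some real $u$ splits $\langle p_\beta:\beta<\alpha\rangle$ and $\Phi(u)$ has no representative in $V[G_{\mu_\alpha}][u]$, then $u_\alpha$ is such a real.
\end{quote}
Next choose a Cohen coordinate $\xi_\alpha$ above $\mu$, $\mu_\alpha$ and $\gamma$ such that $u_\alpha$, $F(u_\alpha)$, $F\rest\fin$ and the code of $\J$ have $P_{\xi_\alpha}$-names. Then choose a Cohen coordinate $\eta_\alpha>\xi_\alpha$ such that the three sets $F(C^i_\alpha)$ have $P_{\eta_\alpha}$-names. Finally choose a successor $\zeta_\alpha>\eta_\alpha$ at which the iterand is $\Sp_\alpha$.

Take $\lambda\in S^\kappa_1$ such that $D_\lambda=\Sigma\cap H_\lambda$, $H_\lambda\prec(H(\kappa),\in,\Sigma)$, $H_\lambda\cap\kappa=\lambda$, and $H_\lambda$ is closed under countable sequences. We also require that $\dot F$ send $P_\lambda$-names for reals to $P_\lambda$-names. A recursion of length $\omega_1$ produces a scheme that obeys $D_\lambda$ and is cofinal in $\lambda$. So $\lambda$ is special, and the scheme fixed at $\lambda$ obeys $\Sigma$. We work with that scheme, and we let $X$ be the real added at stage $\lambda$.

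For $i<3$, let $b^i_\alpha$ be the complement of $F(C^i_\alpha)\setminus\bigcup_{j<i}F(C^j_\alpha)$. These sets have $P_{\eta_\alpha}$-names, so they are determined before $\varepsilon_\alpha$ is. The complement of $b^i_\alpha$ represents $\Phi(C^i_\alpha)$, and every integer belongs to at least two of $b^0_\alpha,b^1_\alpha,b^2_\alpha$. Put
\[
b_\alpha=b_\alpha^{\varepsilon_\alpha}\qquad\text{and}\qquad y_\alpha=F(X\setminus C_\alpha^{\varepsilon_\alpha}).
\]
Each set $X\setminus C_\alpha^{\varepsilon_\alpha}$ belongs to $V[G_\lambda]$, so the sequence $\langle(b_\alpha,y_\alpha):\alpha<\omega_1\rangle$ belongs to $V[G_{\lambda+1}]$. In $V[G]$ we have $(F(X)+y_\alpha)b_\alpha\in\J$ for all $\alpha$.

The even steps of the scheme are used in the first claim and the odd steps in the second.

\begin{claim}\label{glue}
There is a Borel function $g$ coded in $V[G_{\lambda+1}]$ such that, for each $\beta<\omega_1$, we have $(g(z)+y_\beta)b_\beta\in\J$ for comeager many $z$.
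\end{claim}

\begin{proof}
Let $R(Y,(b,y))$ mean $(Y+y)b\in\J$. By Lemma \ref{tails}, we may apply Lemma \ref{types} in $V[G_{\lambda+1}]$ to the points $(b_\alpha,y_\alpha)$. Fix a $P_{\lambda+1}$-name for the resulting typing $\langle t_\alpha:\alpha<\omega_1\rangle$.

Let $\mathbb B$ be the Boolean completion of $P_{\lambda+1}$. For even $\alpha$, let $\mathbb B_\alpha$ be the complete subalgebra given by $P_{\eta_\alpha}*\dot\Sp_\alpha$ (Lemma \ref{complete}). These subalgebras increase and their union is dense. Let $\pr_\alpha(b)$ be the least element of $\mathbb B_\alpha$ above $b$.

For finite $e\subset\omega\times2^{<\omega}$ and $i<2$, say that an even $\alpha$ \emph{allows} $(e,i)$ if
\[
\pr_\alpha\bigl(\|\dot\varepsilon_\alpha=i\text{ and }e\subset\dot t_\alpha\|\bigr)
\]
is in the generic filter, and each string occurring in $e$ is an initial segment of a pair whose first component is $b^i_\alpha$. The Boolean value of this statement belongs to $\mathbb B_\alpha$. If in fact $\varepsilon_\alpha=i$ and $e\subset t_\alpha$, then $\alpha$ allows $(e,i)$.

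Let $Z(e^0,e^1)$ be the set of even $\alpha$ that allow both $(e^0,0)$ and $(e^1,1)$. Let $\C$ be the set of pairs $(e^0,e^1)$ for which $Z(e^0,e^1)$ is uncountable, ordered by reverse inclusion in each coordinate. Every condition in $P_{\eta_\alpha}*\dot\Sp_\alpha$ is compatible with every value of $\varepsilon_\alpha$, so $(\emptyset,\emptyset)\in\C$.

Fix $(e^0,e^1)\in\C$ and $i<2$. We show that uncountably many $\alpha\in Z(e^0,e^1)$ satisfy $\varepsilon_\alpha=i$ and $e^i\subset t_\alpha$. If not, some condition $r$ forces that $Z(e^0,e^1)$ is uncountable and has no such element above some fixed $\gamma$. We may assume $r\in\mathbb B_\gamma$. Choose an even $\alpha>\gamma$ such that $r'=r\wedge\|\alpha\in\dot Z(e^0,e^1)\|$ is nonzero. Then $r'\in\mathbb B_\alpha$, and $r'$ is below the projection of $\|\dot\varepsilon_\alpha=i\text{ and }e^i\subset\dot t_\alpha\|$. So $r'$ is compatible with this Boolean value, contrary to the choice of $r$.

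Choose such an $\alpha$ that belongs to none of the countable sets of the form $Z(e,e')$. For each finite $e\subset t_\alpha$, this $\alpha$ allows $(e^i\cup e,i)$, and it still allows $(e^{1-i},1-i)$. Thus replacing $e^i$ by $e^i\cup e$ gives a condition in $\C$. We have shown that both coordinate maps on $\C$ are faithful.

Let $(b^0,y^0)$ and $(b^1,y^1)$ be the two points added by $\C$. For each $n$ there is a single $\alpha$ such that $b^0\cap n=b^0_\alpha\cap n$ and $b^1\cap n=b^1_\alpha\cap n$. Hence $b^0\cup b^1=\omega$. By Lemma \ref{types}, $(y^i+y_\beta)b^ib_\beta\in\J$ for all $\beta$ and $i<2$. So $Y=y^0b^0\cup(y^1\setminus b^0)$ satisfies $(Y+y_\beta)b_\beta\in\J$ for all $\beta$. As $\C$ is countable, Cohen forcing adds such a $Y$, and we let $g$ be the Borel function given by a name for it.
\end{proof}

\begin{claim}\label{majority}
There is an odd $\alpha$ such that $\Phi(u_\alpha)$ has a representative in $V[G_{\mu_\alpha}][u_\alpha]$.
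\end{claim}

\begin{proof}
By Lemma \ref{complete} and the ccc, the code of $g$ lies in $V[G_{\mu_\gamma}][X]$ for some $0<\gamma<\omega_1$. Thus $g(z)=f(X,z)$ for a Borel function $f$ with a $P_{\mu_\gamma}$-name. Increasing $\gamma$, we may assume that a condition $(r,(s,L))\in P_{\mu_\gamma}*\dot\Sp_\gamma$ in the generic filter forces that $f(X,\cdot)$ is as in Claim \ref{glue}.

Fix an odd $\alpha>\gamma$ and write $u=u_\alpha$. Choose $(s',L)\le(s,L)$ such that $u$ agrees with each $p_\beta$, $\beta\in L$, from $|s'|$ on. Let $u'$ be $u$ with its first $|s'|$ digits replaced by $s'$. The set $y=F(u)+F(u+u')$ represents $\Phi(u')$ and is determined by $G_{\xi_\alpha}$. Since $F\rest\fin\in V[G_{\mu_\alpha}]$, it suffices to find a set in $V[G_{\mu_\alpha}][u]$ that is equal to $y$ modulo $\J$.

For $i<3$, let $\Sp^i$ be the poset that $\Sp_{\alpha+1}$ would be if $\varepsilon_\alpha$ were $i$, restricted below $(s',L\cup\{\alpha\})$. It belongs to $V[G_{\xi_\alpha}][d_\alpha]$. We show that, over $V[G_{\eta_\alpha}]$, it forces its generic real $X_i$ to satisfy
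\begin{equation}\label{cell}
(f(X_i,z)+y)b^i_\alpha\in\J\quad\text{for comeager many }z.
\end{equation}
Given $q\in\Sp^i$, consider a $P_\kappa$-generic filter $G'$ extending $G_{\eta_\alpha}$ for which $\varepsilon_\alpha=i$ and $q$ is in the filter added at stage $\lambda$. Let $X_i$ be the real that $G'$ adds at that stage. By Lemma \ref{complete}, $X_i$ is $\Sp^i$-generic over $V[G_{\eta_\alpha}]$. It agrees with $u'$ off $C^i_\alpha$, so $(y_\alpha+y)b^i_\alpha\in\J$ in $V[G']$. Since $(r,(s,L))\in G'$, statement \eqref{cell} holds in $V[G']$. By absoluteness it holds in $V[G_{\eta_\alpha}][X_i]$. So no $q$ forces its negation.

Let $\mathbb T$ be the product of $\Sp^0,\Sp^1,\Sp^2$ and three Cohen posets adding reals $z_0,z_1,z_2$. Let $\tau$ name the set of integers that belong to at least two of the sets $f(X_i,z_i)$. Every integer is in at least two of the $b^i_\alpha$, so \eqref{cell} shows that $\mathbb T$ forces $\tau=_{\J}y$ over $V[G_{\eta_\alpha}]$. This statement no longer mentions the $b^i_\alpha$, and by absoluteness $\mathbb T$ forces it over $V[G_{\xi_\alpha}][d_\alpha]$. Hence, below some initial segment of $d_\alpha$, the poset $3^{<\omega}*\dot{\mathbb T}$ forces it over $V[G_{\xi_\alpha}]$.

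The conditions given explicitly form a countable dense subset of this last poset. That subset and the name $\tau$ are defined from $u$, $f$, $\langle p_\beta:\beta<\alpha\rangle$ and finite parameters. So $\tau$ can be expressed as a Borel function $\tau(z)$ of a Cohen real, coded in $V[G_{\mu_\alpha}][u]$. The statement ``there is a $y'$ with $\tau(z)=_{\J}y'$ for comeager many $z$'' is $\mathbf\Sigma^1_1$, and $y$ witnesses it. It therefore has a witness $y'\in V[G_{\mu_\alpha}][u]$, and $y'=_{\J}y$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{mainlemma}]
Fix $\alpha$ as in Claim \ref{majority}. By $(\dagger)$, for \emph{every} $u\in V[G]$ that splits $\langle p_\beta:\beta<\alpha\rangle$, the class $\Phi(u)$ has a representative in $V[G_{\mu_\alpha}][u]$.

Let $E=\{\xi_\beta,\eta_\beta:\beta<\alpha\}\cup\{\xi_\alpha\}$ and $N'=V[G_\mu][G\rest E]$. By Lemma \ref{tails}(2), only the set $c$ remains to be found. For finite $L\subset\alpha$, put $C_L=\bigcap_{\beta\in L}C_\beta^{\varepsilon_\beta}$. Each $C_\beta^{\varepsilon_\beta}$ is large over $V[G_{\xi_\beta}]$, so $C_L$ is large over $V[G_\mu]$ by Proposition \ref{large}.

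Consider the countable poset of pairs $(\sigma,L)\in\omega^{<\omega}\times[\alpha]^{<\aleph_0}$, where $(\sigma',L')\le(\sigma,L)$ if $\sigma'\supset\sigma$, $L'\supset L$, and the new values of $\sigma'$ outside $C_L$ are $0$. Because of the Cohen real $d_\alpha$, the model $N'$ contains a function $\rho\in\omega^\omega$ that is generic for this poset over $V[G_\mu][G\rest(E\setminus\{\xi_\alpha\})]$. The sets $c_n=\rho^{-1}(n+1)$ are pairwise disjoint, and by density each is large over $V[G_\mu]$. Their union $c^*$ is almost disjoint from the domain of each $p_\beta$, $\beta<\alpha$.

For every $x\subset c^*$, the real $u_\alpha+x$ splits $\langle p_\beta:\beta<\alpha\rangle$. The model $W=V[G_{\xi_\alpha+1}]$ contains $c^*$, $u_\alpha$ and $F(u_\alpha)$. Hence $\Phi(x)=\Phi(u_\alpha+x)+\Phi(u_\alpha)$ has a representative in $W[x]$. Comeager many $x\in\mathcal P(c^*)$ are Cohen over $W$, and for these $x$ the representative is the value at $x$ of a Borel function coded in $W$. There are fewer than $\mathfrak c$ such functions. By Lemma \ref{few}, applied to $\mathcal P(c^*)$, some $c_n$ belongs to $\cont(\Phi)$. This is the required $c$.
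\end{proof}

\section{Proving the lifting theorem}

\begin{theorem}\label{main}
Let $\kappa>\omega_1$ be regular, with $\mu^{\aleph_0}<\kappa$ for all $\mu<\kappa$, and suppose that $\diamondsuit(S^\kappa_1)$ holds. Then some ccc poset forces $\mathfrak c=\kappa$, $\mathrm{MA}(\sigma\text{-linked})$, and the following statement. For every analytic ideal $\J$, each homomorphism $\Phi:\pw\to\pw/\J$ has a continuous lifting on a nonmeager ideal.
\end{theorem}

In $L$, the hypotheses hold for every regular $\kappa>\omega_1$ that is not the successor of a cardinal of countable cofinality.

\begin{proof}
We use the poset $P_\kappa$ of Definition \ref{iteration}. Let $\J$ and $\Phi$ be given in $V[G]$. Every interval partition lies in $V[G_\mu]$ for some $\mu<\kappa$ that is not special. So Lemma \ref{mainlemma} shows that $\cont(\Phi)$ is nonmeager.

For $g\in\A$, let $\K_g$ be the set of $a$ such that $\hat g$ and $\Phi$ agree on $\mathcal P(a\setminus n)$ for some $n$. Since $\operatorname{add}(\mathcal M)=\kappa$, we may choose for each $\mu<\kappa$ a set $a^\mu\in\cont(\Phi)$ such that
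\begin{enumerate}
\item $a^\mu$ is Cohen over $V[G_\mu]$, and
\item $a^\mu\notin\K_g$ whenever $g\in\A\cap V[G_\mu]$ and $\K_g$ is meager.
\end{enumerate}
Let $h^\mu$ be a continuous lifting of $x\mapsto\Phi(xa^\mu)$, and fix in $V$ a sequence of names for the pairs $(a^\mu,h^\mu)$. Choose $\lambda\in S^\kappa_1$, not special, such that the names with $\mu<\lambda$ are $P_\lambda$-names and $\J$ is coded in $N=V[G_\lambda]$. Take in $V$ an increasing sequence $\langle\nu_\iota:\iota<\omega_1\rangle$ cofinal in $\lambda$, and put $a_\iota=a^{\nu_\iota}$ and $h_\iota=h^{\nu_\iota}$. These sequences belong to $N$. Every real of $N$ lies in some $V[G_{\nu_\iota}]$, so $\langle a_\iota:\iota<\omega_1\rangle$ is Luzin in $N$.

Apply Lemma \ref{mainlemma} with $\mu=\lambda$ to obtain $N'$ and $c$. If $h\in V[G]$ is a continuous lifting of $x\mapsto\Phi(xc)$, then $h\sim_{ca_\iota}h_\iota$ for all $\iota$. By Lemma \ref{descent} there is $g\in\A\cap N$ with $g\sim_{a_\iota}h_\iota$ for all $\iota$. In other words, every $a_\iota$ belongs to $\K_g$. Since $g\in V[G_{\nu_\iota}]$ for some $\iota$, it follows from (2) that $\K_g$ is nonmeager.

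Hence, for some $n$, the set $\K$ of all $a$ such that $\hat g$ and $\Phi$ agree on $\mathcal P(a\setminus n)$ is nonmeager. It is closed under subsets and finite unions. Its union is cofinite, so after increasing $n$ it contains $\fin$. The additive map
\[
\Psi(x)=\Phi(x\cap n)+\hat g(x\setminus n)
\]
agrees with $\Phi$ on $\K$, and it has a continuous lifting by Proposition \ref{graph}.
\end{proof}

As with the OCA lifting theorem, the conclusion can be restated as a decomposition.

\begin{corollary}
In the model of Theorem \ref{main}, let $\Phi:\pw\to\pw/\J$ be a homomorphism, with $\J$ analytic. There is $w\in\pw/\J$ such that $x\mapsto\Phi(x)w$ has a continuous lifting and $x\mapsto\Phi(x)(1+w)$ has a nonmeager kernel. If $\Phi$ is onto and its kernel is an analytic ideal, then $w=1$. In particular, all isomorphisms between analytic quotients have continuous liftings.
\end{corollary}

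\begin{proof}
Take $\Psi$ and $\K$ from the last proof. An analytic subgroup of $\pw$ that includes $\K$ is all of $\pw$. For fixed $a\in\K$, the equation $\Psi(x)\Psi(a)=\Psi(xa)$ holds for $x\in\K$, and so for all $x$. Therefore, for any fixed $x$, all $a\in\K$ satisfy $\Phi(x)\Psi(a)=\Phi(xa)=\Psi(x)\Psi(a)$. The two outer terms are then equal for all $a$. In the same way, $\Psi(x)\Psi(a)=\Psi(xa)$ for all $a$.

With $w=\Psi(\omega)$ we get $\Phi(x)w=\Psi(x)$ for all $x$, and $\Phi(a)(1+w)=0$ for $a\in\K$. Finally, suppose that $1+w=\Phi(e)$ and that $\ker\Phi$ is analytic. Then $\{a:ae\in\ker\Phi\}$ is an analytic subgroup including $\K$. It contains $\omega$, so $\Phi(e)=0$.
\end{proof}

\end{document}
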